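# Stochastic thermodynamics of Langevin systems under time-delayed feedback control: Sharp second-law-like inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A feedback loop can draw work from a single heat bath, but it always acts with some delay. The known second-law-like inequalities for delayed feedback involve steady-state quantities that have been computed exactly only for linear models. We derive an explicit inequality that holds for every controller with delay $\tau$, in any dimension, and in any potential of bounded curvature. It is optimal in three regimes: delays up to about a quarter of the shortest oscillation period, overdamped motion in convex traps with a moderate delay, and weak anharmonicity at generic delay. In these regimes it gives the exact maximum power and minimum kinetic temperature, and no anharmonic trap outperforms the best harmonic one. For strongly damped convex traps we bound the entropy pumping rate at all delays, which fixes the maximum overdamped power to within a factor $e$. Finally, we disprove the conjecture of Rosinberg, Munakata and Tarjus that entropy pumping always gives a tighter bound than time reversal.

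## I. Introduction

Feedback control allows a small system to convert thermal fluctuations into work, and the limits of this conversion are a central subject of stochastic thermodynamics [1]. Any real loop needs a finite time $\tau$ to measure and respond. How much power is lost because of this lag, however well the controller and the trap are designed?

The thermodynamics of delayed Langevin equations was developed by Rosinberg, Munakata and Tarjus [2–4]. In Ref. [3], hereafter RMT, they obtained the steady-state inequalities

$$
\frac{\dot{\mathcal W}_{ext}}{T}\le \dot{\mathcal S}^{v}_{pump}\le \dot{\mathcal S}^{xv}_{pump},\qquad \frac{\dot{\mathcal W}_{ext}}{T}\le \dot{\mathcal S}_{\mathcal J}. \tag{1}
$$

The first two rates extend the entropy pumping of Kim and Qian [5]. The third comes from the Jacobian of the acausal, time-reversed dynamics. For the linear oscillator, RMT conjectured that $\dot{\mathcal S}_{\mathcal J}\ge\dot{\mathcal S}^{v}_{pump}$ always holds. These rates have since been studied with levitated particles [6,7], and heat flows in nonlinear delayed systems have been examined in Ref. [8]. More recent work relates entropy pumping to information flow, precision and the size of the feedback force [9,10].

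The bounds (1) require the steady state itself, which obeys no closed Fokker-Planck equation. They therefore do not say what can be achieved with a given delay. For linear systems, control theory answers this question: the noise received during the delay sets a minimum variance, which is reached by feeding back a predicted state [11–13]. That argument relies on superposition. In a nonlinear trap the controller can change the way recent noise propagates, and it might use this to cool further. Indeed, bounded curvature was recently identified as the resource that limits cooling by stiffness control, alone or combined with ideal cold damping [14].

Here we treat delay and nonlinearity together. Our main result is the explicit inequality (15), together with a proof that it is optimal in three regimes. A second inequality, Eq. (23), bounds the entropy pumping rates of RMT in terms of the delay.

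The paper is organized as follows. Section II defines the model and Sec. III recalls its energy balance. The new inequalities are derived in Sec. IV. In Sec. V we return to the linear oscillator and disprove the conjecture of RMT. Section VI concludes, and two appendices contain the technical estimates.

## II. Langevin equation and harmonic reference system

### A. Langevin equation

We consider $d$ degrees of freedom obeying

$$
m\dot v_t=-\nabla U_t(x_t)-\gamma v_t+\sqrt{2\gamma T}\,\xi_t,\qquad \dot x_t=v_t, \tag{2}
$$

where $\xi_t$ is unit Gaussian white noise and $k_B=1$. We write $z=(x,v)$, $\Gamma=\gamma/m$ and $\sigma^2=2\Gamma T/m$. The controller chooses the potential $U_t$. An important special case is a fixed trap with an additive feedback force,

$$
U_t(x)=U(x)-F_{fb}(t)\cdot x . \tag{3}
$$

RMT considered $d=1$ and $F_{fb}(t)=F_{fb}(x_{t-\tau})$. We make three assumptions.

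- *Delay.* Let $\mathcal F_t$ be the history of the system and controller up to time $t$, including any measurement noise. The thermal noise after $t$ is independent of $\mathcal F_t$, and the function $U_t$ is determined by $\mathcal F_{t-\tau}$. The controller may otherwise be nonlinear and have unlimited memory.
- *Curvature.* $U_t$ is twice continuously differentiable in $x$, and all eigenvalues of $\nabla^2U_t/m$ lie in a fixed interval $[K_-,K_+]$. Negative $K_-$ is allowed, so multiple wells are included.
- *Steady state.* The joint process is stationary, and $x_t$, $v_t$ and the forces have finite second moments. Periodic protocols are included by giving them a uniformly random phase.

The first assumption has a consequence that we use throughout. Conditioned on $\mathcal F_s$, the motion during $[s,s+\tau]$ is an ordinary Markovian Langevin process with a prescribed time-dependent potential.

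### B. Harmonic reference system

For real $k$, let $G_k$ solve $\ddot G+\Gamma\dot G+kG=0$ with $G(0)=0$ and $\dot G(0)=1$. Let $h_k=\dot G_k$ be the velocity response. Since $\frac{d}{da}(h_k^2+kG_k^2)=-2\Gamma h_k^2$, the rate

$$
P_k(\tau):=\Gamma\Big[1-2\Gamma\int_0^\tau h_k(a)^2\,da\Big]=\Gamma\big[h_k(\tau)^2+k\,G_k(\tau)^2\big] \tag{4}
$$

is an elementary function. For $k>0$, the first zero of $h_k$ is

$$
t_*(k)=\frac1\Omega\arctan\frac{2\Omega}{\Gamma},\qquad \Omega=\sqrt{k-\Gamma^2/4}, \tag{5}
$$

continued analytically when $k\le\Gamma^2/4$. For a large quality factor $Q_0=\sqrt k/\Gamma$, it is close to a quarter period, which is the usual delay in cold damping [3].

## III. Energy balance equation

In a steady state, the first law equates the extracted power to the heat drawn from the bath [3]:

$$
\dot{\mathcal W}_{ext}=d\,\Gamma\,(T-T_v),\qquad T_v:=\frac{m\langle|v|^2\rangle}{d}. \tag{6}
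$$

In case (3), it also equals $-\langle F_{fb}\cdot v\rangle$. Maximizing the power is thus the same as minimizing the kinetic temperature $T_v$. The trivial bound is $\dot{\mathcal W}_{ext}\le d\Gamma T$.

Let $I[p]=\int p\,|\nabla_v\ln p|^2$ be the Fisher information in the velocity. The entropy pumping rates can be written [3,9]

$$
\dot{\mathcal S}_{pump}=\Gamma\Big(\frac Tm I[p_{st}]-d\Big), \tag{7}
$$

with $p_{st}(v)$ for $\dot{\mathcal S}^v_{pump}$ and $p_{st}(x,v)$ for $\dot{\mathcal S}^{xv}_{pump}$. The Cramér-Rao inequality gives [9]

$$
d\,\Gamma\,(T/T_v-1)\le \dot{\mathcal S}^v_{pump}\le \dot{\mathcal S}^{xv}_{pump}. \tag{8}
$$

## IV. Second-law-like inequalities

### A. Inequality derived from the response to the noise

#### 1. An exact balance equation

Fix $k\in[K_-,K_+]$. In a harmonic trap of curvature $k$, the part of the velocity that no controller can anticipate would be

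$$
u_t:=\sigma\int_{t-\tau}^{t}h_k(t-r)\,\xi_r\,dr .
$$

We compare the true velocity with $u_t$. Projecting on a linear functional of the noise is a standard way to bound a variance from below [15,16].

Let $\mathsf K_t=\nabla^2U_t(x_t)/m$ be the curvature along the trajectory, and define the matrix $X(t,r)$ by

$$
\partial_t^2X+\Gamma\partial_tX+\mathsf K_tX=0,\qquad X(r,r)=0,\quad \partial_tX(t,r)|_{t=r}=1 .
$$

For $t-r\le\tau$, the controller has not yet reacted to $\xi_r$, so $\delta v_t/\delta\xi_r=\sigma\,\partial_tX(t,r)$. Gaussian integration by parts (Novikov's theorem), conditioned on $\mathcal F_{t-\tau}$, then gives

$$
\langle v_t\cdot u_t\rangle=\sigma^2\int_0^\tau h_k(a)R(a)\,da,\qquad R(a):=\langle\operatorname{tr}\partial_tX(t,r)\rangle\big|_{r=t-a}.
$$

Duhamel's formula reads

$$
X(r+a,r)=G_k(a)+\int_0^aG_k(a-s)\,(k-\mathsf K_{r+s})\,X(r+s,r)\,ds. \tag{9}
$$

We differentiate in $a$, take the trace and average. By stationarity,

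$$
R(a)=d\,h_k(a)+\int_0^ah_k(a-s)\,\big\langle\operatorname{tr}[(k-\mathsf K_t)X(t,t-s)]\big\rangle\,ds .
$$

Now insert $\langle|v|^2\rangle=\langle|v-u|^2\rangle+2\langle v\cdot u\rangle-d\sigma^2\int_0^\tau h_k^2$ into Eq. (6). This yields the exact balance equation

$$
\frac{\dot{\mathcal W}_{ext}}{T}=d\,P_k(\tau)-\frac\gamma T\langle|v-u|^2\rangle-4\Gamma^2\big\langle\operatorname{tr}[(k-\mathsf K_t)M_t]\big\rangle, \tag{10}
$$

where

$$
M_t:=\int_0^\tau w_k(s)X(t,t-s)\,ds,\qquad w_k(s):=\int_s^\tau h_k(a)h_k(a-s)\,da. \tag{11}
$$

The first term of Eq. (10) is explicit and the second has a definite sign. The third describes the effect of anharmonicity.

#### 2. Bound on the anharmonic term

Let $k_c=(K_++K_-)/2$ and $\delta=(K_+-K_-)/2$, so that $\|k_c-\mathsf K_t\|\le\delta$ in operator norm. Iterating Eq. (9) with $k=k_c$ gives, on every trajectory,

$$
\|X(t,t-s)-G_{k_c}(s)\|\le\rho(s):=\sum_{n\ge1}\delta^n\,|G_{k_c}|^{*(n+1)}(s), \tag{12}
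$$

where $*$ denotes convolution on $[0,s]$. The series always converges. If $G_{k_c}\ge0$ on $[0,\tau]$, its sum there is $G_{K_-}-G_{k_c}$. Hence $\|M_t-b_k\|\le\varepsilon_k$, with

$$
b_k:=\int_0^\tau w_kG_{k_c}\,ds,\qquad \varepsilon_k:=\int_0^\tau|w_k|\,\rho\,ds .
$$

The matrix $k-\mathsf K_t$ is symmetric, with eigenvalues $p_i\in[k-K_+,k-K_-]$. In its eigenbasis,

$$
-\operatorname{tr}[(k-\mathsf K_t)M_t]\le\sum_i\big(\varepsilon_k|p_i|-b_kp_i\big).
$$

Each term is convex in $p_i$ and is therefore largest at an end of the interval. We accordingly define

$$
B(\tau):=\min_{K_-\le k\le K_+}\Big\{P_k(\tau)+4\Gamma^2\max\big[(K_+-k)(\varepsilon_k+b_k),\,(k-K_-)(\varepsilon_k-b_k)\big]\Big\}. \tag{13}
$$

This quantity depends only on $\tau$, $\Gamma$ and $K_\pm$. Equation (10) shows that every controller obeys

$$
\frac{\dot{\mathcal W}_{ext}}T\le d\,B(\tau),\qquad\text{equivalently}\qquad \frac{T_v}{T}\ge1-\frac{B(\tau)}\Gamma. \tag{14}
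$$

In case (3) we can also use the second term of Eq. (10). The force $F_{fb}(t)$ is independent of $u_t$, so $\langle F_{fb}\cdot(v-u)\rangle=-\dot{\mathcal W}_{ext}$. The Cauchy-Schwarz inequality then gives our main result:

$$
\boxed{\ \dot{\mathcal W}_{ext}+\frac{\gamma\,\dot{\mathcal W}_{ext}^{\,2}}{\langle|F_{fb}|^2\rangle}\le d\,T\,B(\tau)\ } \tag{15}
$$

As $\tau\to0$, $B\to\Gamma$, and Eq. (15) reduces to the force bound of Ref. [9] without its information-flow factor.

#### 3. Saturation by harmonic traps

Take $U=mk|x|^2/2$ and use the predicted state $(\hat x_t,\hat v_t)=\langle z_t\,|\,\mathcal F_{t-\tau}\rangle$, following Kleinman [12]. It is a linear function of $z_{t-\tau}$ and of forces already scheduled, and $v_t=\hat v_t+u_t$. Choose

$$
F_{fb}=m(k-k_0)\hat x-\gamma'\hat v,\qquad k_0>0,\quad\gamma'>0.
$$

The prediction then obeys the stable equations

$$
\dot{\hat x}=\hat v+\sigma G_k(\tau)\xi_{t-\tau},\qquad \dot{\hat v}=-k_0\hat x-\frac{\gamma+\gamma'}m\hat v+\sigma h_k(\tau)\xi_{t-\tau}.
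$$

Their stationary second moments give

$$
\langle|\hat v|^2\rangle=\frac{d\,T\,\Gamma\,[h_k(\tau)^2+k_0G_k(\tau)^2]}{\gamma+\gamma'} .
$$

The last term of Eq. (10) vanishes, so $\dot{\mathcal W}_{ext}\to dTP_k$ as $\gamma'\to\infty$. For $k>0$ we may set $k_0=k$. Then

$$
\dot{\mathcal W}_{ext}=dTP_k\,\frac{\gamma'}{\gamma+\gamma'},\qquad \dot{\mathcal W}_{ext}+\frac{\gamma\dot{\mathcal W}_{ext}^2}{\langle|F_{fb}|^2\rangle}=dTP_k, \tag{16}
$$

and $\langle|F_{fb}|^2\rangle$ takes every positive value as $\gamma'$ varies.

Let $P_{\max}(\tau)$ be the supremum of $\dot{\mathcal W}_{ext}/(dT)$ over all potentials and controllers allowed in Sec. II. We have shown that

$$
\max_{K_-\le k\le K_+}P_k(\tau)\le P_{\max}(\tau)\le B(\tau).
$$

Taking $k=K_\pm$ in Eq. (13) gives a criterion for the two sides to coincide:

$$
\pm\,b_{K_\pm}\ge\varepsilon_{K_\pm}\quad\Longrightarrow\quad P_{\max}=B=P_{K_\pm}. \tag{17}
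$$

When it holds with $K_\pm>0$, Eq. (15) is attained at every value of $\langle|F_{fb}|^2\rangle$. No better bound then exists in terms of the delay, the curvature interval and the mean square force.

#### 4. Regimes in which the bound is optimal

**i) Short delays.** Suppose that $K_+=K>0$, $K_-\ge-K$ and $\tau\le t_*(K)$. Then, for every damping and every dimension,

$$
P_{\max}(\tau)=\Gamma\big[h_K(\tau)^2+K\,G_K(\tau)^2\big]. \tag{18}
$$

It suffices to treat the largest interval, $[-K,K]$, for which $k_c=0$ and $\rho=G_{-K}-G_0$. Since $h_K\ge0$ on $[0,t_*]$, we have $w_K\ge0$. Appendix A shows that $G_{-K}\le2G_0$ on $[0,t_*]$. Thus $\rho\le G_0$, and the criterion (17) holds.

To leading order in $1/Q_0$, with $\omega_0=\sqrt K$, the resulting temperature floor is

$$
\frac{T_v}T\ge\frac1{Q_0}\Big[\omega_0\tau+\tfrac12\sin2\omega_0\tau\Big].
$$

At the quarter-period delay it equals $\pi/(2Q_0)$. Multiple wells, anharmonic couplings and parametric feedback cannot lower it.

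**ii) Overdamped motion.** Take convex potentials, $K_-=0$, with a fixed maximal stiffness $mK_+=\gamma\lambda_0$. As $m\to0$, $t_*$ tends to zero, so case i) no longer applies. Appendix A shows that the criterion (17) nevertheless holds for all sufficiently small $m$, provided that $2\lambda_0\tau<\ln2$. Hence

$$
P_{\max}=P_{K_+}\longrightarrow\lambda_0e^{-2\lambda_0\tau}\qquad(m\to0). \tag{19}
$$

**iii) Weak anharmonicity at any delay.** Fix $\tau$ and $k_c$. Since $\partial_kh_k=-h_k*G_k$, we have

$$
\partial_kP_k=4\Gamma^2\int_0^\tau w_kG_k\,ds .
$$

As $\delta\to0$, therefore, $4\Gamma^2b_{K_\pm}\to\partial_kP_k|_{k_c}$ while $\varepsilon_{K_\pm}=O(\delta)$. If this derivative is nonzero, the criterion (17) holds exactly for all sufficiently small $\delta$. The optimum is the stiffest harmonic trap when the derivative is positive and the softest when it is negative.

The derivative is analytic in $\tau$ and positive for small $\tau$, so it vanishes only at isolated delays. Even there, choosing $k=k_c$ in Eq. (13) gives $P_{\max}=\max_kP_k+O(\delta^2)$.

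### B. Inequality derived from the conditional entropy

The function $B$ is not designed for long delays combined with strong anharmonicity. We now obtain a bound for that situation when the traps are convex and strongly damped:

$$
K_-=0,\qquad K_+=K\le\Gamma^2 .
$$

Let $p_{t|s}$ be the density of $z_t$ conditioned on $\mathcal F_s$, and define

$$
H(a):=-\langle\ln p_{t|t-a}(z_t)\rangle,\qquad 0<a\le\tau .
$$

This entropy is finite. The second moments are finite, and over a fixed time the transition density of Eq. (2) is bounded by a constant that depends on the drift only through its Lipschitz constant [17]. (To apply Ref. [17], subtract the noiseless trajectory.) We estimate the growth of $H$ in two ways.

*Advancing the final time.* For $t-s\le\tau$, the density $p_{t|s}$ solves an ordinary Kramers equation. The usual entropy balance says that its Shannon entropy grows at the rate $\Gamma(TI[p_{t|s}]/m-d)$. The Fisher information is convex and $p_{t|s}$ averages to $p_{st}$. Equation (7) therefore gives

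$$
H(a+\eta)-H(a)\ge\eta\,\dot{\mathcal S}^{xv}_{pump}\qquad(a+\eta\le\tau). \tag{20}
$$

*Moving the observation time back.* Let $\Pi_z$ be the transition density from state $z$ at time $t-a$ to time $t$. It depends on the protocol during $[t-a,t]$, which is already fixed by $\mathcal F_{t-a-\eta}$. With $D$ the Kullback-Leibler divergence,

$$
H(a+\eta)-H(a)=\big\langle D(p_{t|t-a}\|p_{t|t-a-\eta})\big\rangle\le\big\langle D(\Pi_{z_{t-a}}\|\Pi_{z_{t-a-\eta}})\big\rangle. \tag{21}
$$

The inequality holds because $p_{t|t-a-\eta}$ minimizes the mean divergence among all densities determined by $\mathcal F_{t-a-\eta}$.

Appendix B proves that two initial states differing by $(\delta x,\delta v)$ satisfy

$$
D(\Pi_z\|\Pi_{\bar z})\le\frac{1}{2\sigma^2}\Big[\sqrt{C_a/L_a}\,|\delta v|+C'|\delta x|\Big]^2. \tag{22}
$$

Here $C'$ depends only on $a$ and $\Gamma$, and

$$
L_a=a-\frac{\tanh\Gamma a}\Gamma,\qquad C_a=\min\Big\{4,\ \Big[\Big(1+\frac K{\Gamma^2}\Big)^{3/2}+\frac2{\sqrt{\Gamma L_a}}\Big]^2\Big\}.
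$$

In Eq. (21), $\langle|\delta v|^2\rangle=d\sigma^2\eta+o(\eta)$ and $\langle|\delta x|^2\rangle=O(\eta^2)$. We combine Eqs. (20)–(22), let $\eta\to0$, and then let $a\to\tau$. This completes the first chain in Eq. (1) with an explicit upper bound:

$$
\boxed{\ \frac{\dot{\mathcal W}_{ext}}T\le\dot{\mathcal S}^v_{pump}\le\dot{\mathcal S}^{xv}_{pump}\le\frac{d\,C_\tau}{2L_\tau}\ } \tag{23}
$$

Using $C_\tau\le4$ in Eq. (8) gives $T_v/T\ge\Gamma L_\tau/(2+\Gamma L_\tau)$. Hence, at every delay,

$$
\frac{\dot{\mathcal W}_{ext}}T\le\frac{2d\,\Gamma}{1+\Gamma\tau}. \tag{24}
$$

In the overdamped limit at fixed stiffness $mK$, we have $C_\tau\to1$ and $L_\tau\to\tau$. If $mK\ge\gamma/(2\tau)$, the harmonic trap of stiffness $\gamma/(2\tau)$ is allowed, and its rate (4) tends to $1/(2e\tau)$. Consequently,

$$
\frac1{2e\tau}\le\liminf_{m\to0}P_{\max}\le\limsup_{m\to0}P_{\max}\le\frac1{2\tau}. \tag{25}
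$$

However stiff the convex traps may be, the maximum overdamped power is thus determined by the delay to within a factor $e$.

## V. Application to linear systems

### A. Comparison with the entropy pumping bound

The steady state of the controller in Eq. (16) is Gaussian, and $\dot{\mathcal S}^v_{pump}=\dot{\mathcal W}_{ext}/T_v$. At large gain, $T_v/T\to2\Gamma\int_0^\tau h_k^2\le2\Gamma\tau$. The entropy pumping bound then overestimates the power by a factor of at least $1/(2\Gamma\tau)$. This factor is about $2Q_0/\pi$ at the quarter-period delay. By contrast, Eq. (15) is an equality for this controller.

The model studied in detail by RMT is

$$
\ddot x_t+\Gamma\dot x_t+kx_t-k'x_{t-\tau}=\sigma\xi_t, \tag{26}
$$

where we measure $k$ and $k'$ per unit mass. As $k'\to0$, the equilibrium correlations give

$$
\dot{\mathcal W}_{ext}\simeq Tk'G_k(\tau),\qquad\langle F_{fb}^2\rangle\simeq mTk'^2/k .
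$$

The left side of Eq. (15) therefore tends to $T\Gamma kG_k(\tau)^2$. At $\tau=t_*$ this equals the right side, so this memoryless feedback law also saturates the inequality in the limit of weak gain. For a poorly tuned controller, the bounds (1) may still be the smaller ones, since they use its actual steady state.

### B. Ordering of $\dot{\mathcal S}_{\mathcal J}$ and $\dot{\mathcal S}_{pump}$

For Eq. (26), the two rates are [3, Sec. V]

$$
\dot{\mathcal S}^v_{pump}=\Gamma\Big(\frac T{T_v}-1\Big),\qquad\dot{\mathcal S}_{\mathcal J}=\Gamma-\lambda_+-\lambda_- .
$$

Here $\lambda_\pm$ are the two rightmost roots of $\lambda^2-\Gamma\lambda+k-k'e^{-\lambda\tau}$, that is, minus the two leftmost poles of the acausal response function. We show that the conjectured inequality $\dot{\mathcal S}_{\mathcal J}\ge\dot{\mathcal S}^v_{pump}$ fails at weak damping.

Let $0<k'<k$ and $E(\lambda)=\lambda^2+k-k'e^{-\lambda\tau}$. The stability of this undamped problem is classical [18], and we rederive what is needed. An imaginary root $i\omega$ requires $e^{-i\omega\tau}=\nu=\pm1$ and $\omega^2=k-\nu k'$. At such a root,

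$$
E'(i\omega)=2i\omega+\nu k'\tau,\qquad\operatorname{Re}\frac{d\lambda}{d\tau}=-\frac{2\nu k'\omega^2}{4\omega^2+k'^2\tau^2}.
$$

Roots in the right half-plane are bounded, so their number changes only at these crossings. At $\tau=0$ the two roots have $\nu=1$ and move to the left. All roots therefore have negative real part for

$$
0<\tau<\tau_1:=\pi/\sqrt{k+k'} .
$$

One pair crosses to the right at $\tau_1$, and one crosses to the left at $\tau_2:=2\pi/\sqrt{k-k'}$. If $k'<5k/13$, then $\tau_2<3\tau_1$, and $\tau_2<\tau<3\tau_1$ is a second stable interval.

Take $\tau$ in a stable interval, close to $\tau_1$ or $\tau_2$. The rightmost roots of $E$ are then a simple pair $-\mu\pm i\omega'$ with small $\mu>0$, and all other roots stay away from the imaginary axis. Equation (26) has a steady state for small $\Gamma$, with

$$
\frac{T_v}{T}=2\Gamma N_\Gamma,\qquad N_\Gamma=\int\frac{dy}{2\pi}\,\frac{y^2}{|E(iy)+i\Gamma y|^2}.
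$$

As $\Gamma\to0$, the system is strongly cooled, and

$$
\dot{\mathcal S}^v_{pump}\to\frac1{2N_0},\qquad\dot{\mathcal S}_{\mathcal J}\to2\mu .
$$

Now let $\tau$ approach the stability boundary, so that $\mu\to0$. The function $\lambda/E(\lambda)$ is the sum of two pole terms, with residues $r$ and $\bar r$, and a remainder. The remainder stays bounded in $L^2$ on the imaginary axis. Thus $N_0=|r|^2/\mu+O(\mu^{-1/2})$, and $r\to i\omega/(2i\omega+\nu k'\tau)$. It follows that

$$
\boxed{\ \lim_{\mu\to0}\ \lim_{\Gamma\to0}\ \frac{\dot{\mathcal S}^v_{pump}}{\dot{\mathcal S}_{\mathcal J}}=1+\Big(\frac{k'\tau}{2\omega}\Big)^2>1\ } \tag{27}
$$

The conjecture is therefore false on an open set of parameters in the cooling regime. At $\tau_1$, the ratio is $1+\pi^2k'^2/[4(k+k')^2]$. At $\tau_2$, it is $1+\pi^2k'^2/(k-k')^2$, which approaches $1+25\pi^2/64\approx4.86$ as $k'\to5k/13$. RMT found the opposite ordering at small $\tau$, so neither of their two bounds dominates the other.

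The counterexample does not depend on the rule for selecting $\lambda_\pm$, which RMT inferred numerically. Their defining series for $\dot{\mathcal S}_{\mathcal J}$ converges if $|k'e^{s\tau}/(s^2+\Gamma s+k)|<1$ on a vertical line to the right of the poles of this expression. On $\operatorname{Re}s=1/\tau$ we have $|s^2+k|\ge2\sqrt k/\tau$. For $\Gamma=0$ and $\tau<\tau_1$, the modulus is therefore at most $e\pi k'/(2k)$. The series thus converges for $k'\le k/5$ and small $\Gamma$. By Rouché's theorem, exactly two poles of the acausal response function then lie to the left of the line, and they give the formula used above.

## VI. Closing remarks and future directions

We have obtained second-law-like inequalities for nonlinear delayed feedback that can be evaluated without solving the dynamics. In three regimes they give the exact maximum power over all controllers and all potentials with a given curvature interval. The optimum there is a harmonic trap with a predictor. We have also shown that entropy pumping is not always the tighter of the two bounds of RMT.

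We have not determined $P_{\max}$ for all parameters. The criterion (17) is sufficient but has not been shown to be necessary, and a factor $e$ remains in Eq. (25). It would be interesting to know whether its lower bound is exact, which would make harmonic traps optimal among all convex ones. As in RMT, the energy consumed by the controller is not counted. Measurement noise leaves all our upper bounds valid, but their saturation assumes an exact position record.

## Appendix A: Verification of the optimality criterion

### 1. Short delays

Let $0<t\le t_*(K)$. On $(0,t]$, the function $q=h_K/G_K$ is nonnegative and satisfies $\dot q=-q^2-\Gamma q-K$. For any smooth $y$ with $y(0)=0$, integrating the derivative of $e^{\Gamma s}qy^2$ gives Picone's identity:

$$
\int_0^te^{\Gamma s}(\dot y^2-Ky^2)\,ds=e^{\Gamma t}q(t)y(t)^2+\int_0^te^{\Gamma s}(\dot y-qy)^2\,ds\ge0 .
$$

Choose $y=G_0=(1-e^{-\Gamma s})/\Gamma$. Then

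$$
\int_0^te^{\Gamma s}\dot y^2\,ds=G_0(t),\qquad e^{\Gamma s}y^2=\Big[\frac2\Gamma\sinh\frac{\Gamma s}2\Big]^2\ge s^2 .
$$

Hence $Kt^3/3\le G_0(t)$. Since $G_0(s)\le s$,

$$
K\,(G_0*G_0)(t)\le Kt^3/6\le G_0(t)/2 .
$$

By induction, $K^nG_0^{*(n+1)}\le2^{-n}G_0$ on $[0,t_*]$. Summing over $n\ge0$ gives $G_{-K}\le2G_0$.

### 2. Overdamped motion

Let $K=K_+=\lambda_0\Gamma$ with $\Gamma\to\infty$, and write $h$, $G$, $w$ for $h_K$, $G_K$, $w_K$. Here $G_{k_c}\ge0$ and $\rho=G_0-G_{K/2}$. With $w_+=\max(w,0)$,

$$
b_K-\varepsilon_K=\int_0^\tau wG_0\,ds-2\int_0^\tau w_+\rho\,ds. \tag{A1}
$$

For the first term, Duhamel's formula $e^{-\Gamma a}=h+K\,h*G_0$ gives

$$
K\int_0^\tau wG_0\,ds=\int_0^\tau h\,(e^{-\Gamma a}-h)\,da=\frac\Gamma{2\Gamma^2+K}-\frac1{2\Gamma}+\frac{P_K}{2\Gamma^2}+O(e^{-\Gamma\tau}).
$$

We used the Laplace transform of $h$ and Eq. (4). Since $P_K\to\lambda_0e^{-2\lambda_0\tau}$,

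$$
\int_0^\tau wG_0\,ds=\frac{2e^{-2\lambda_0\tau}-1+o(1)}{4\Gamma^3}. \tag{A2}
$$

For the second term, note that $h$ is a difference of two exponentials. It is negative beyond $t_*$ and increasing beyond $2t_*$, where $t_*=O(\ln\Gamma/\Gamma)$. For $s\ge2t_*$, integration by parts gives

$$
w(s)=h(\tau)G(\tau-s)-\int_0^{\tau-s}\dot h(s+r)G(r)\,dr\le0 .
$$

Thus $w_+$ is supported in $[0,2t_*]$. Moreover,

$$
|w|\le\int_0^\infty h^2\,da=\frac1{2\Gamma},\qquad\rho(s)=\frac K2\,(G_{K/2}*G_0)(s)\le\frac{\lambda_0s}{2\Gamma}.
$$

The second term of Eq. (A1) is therefore $O(\ln^2\Gamma/\Gamma^4)$. By Eq. (A2), $b_K>\varepsilon_K$ for large $\Gamma$ whenever $2\lambda_0\tau<\ln2$.

## Appendix B: Proof of the divergence estimate

We use coupling by change of measure [19] and a contraction norm of the type introduced in Ref. [20]. Related estimates for sampling algorithms appear in Ref. [21]. The proof below allows time-dependent potentials and gives the constants that we need.

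Fix the protocol on $[0,a]$, and let $x_r$ solve Eq. (2) starting from $z$. Write $\bar z-z=(\delta x,\delta v)$ and $L=L_a$. Define $\ell$ by

$$
\ell(0)=1,\qquad\dot\ell(r)=-\frac1L\Big(1-\frac{\cosh\Gamma r}{\cosh\Gamma a}\Big).
$$

Then $\ell(a)=\dot\ell(a)=0$. With norms in $L^2(0,a)$, direct integration gives

$$
\|\dot\ell\|^2+\frac{\|\ddot\ell\|^2}{\Gamma^2}=\frac1L,\qquad\frac{\|\ddot\ell\|^2}{\Gamma^2}\le\frac1{2\Gamma L^2},\qquad\|\dot\ell\,e^{-\Gamma r}\|^2\le\frac1{2\Gamma L^2}. \tag{B1}
$$

Let $\Delta$ solve

$$
\ddot\Delta+\Gamma\dot\Delta+\bar{\mathsf K}\Delta=0,\qquad\bar{\mathsf K}=\frac1m\int_0^1\nabla^2U_r(x_r+\theta\ell\Delta)\,d\theta,
$$

with $\Delta(0)=\delta x$ and $\dot\Delta(0)=\delta v-\dot\ell(0)\delta x$. This equation is well posed and nonanticipating, because $\bar{\mathsf K}\Delta$ is a $K$-Lipschitz function of $\Delta$.

The path $y=x+\ell\Delta$ starts from $\bar z$ and ends with the same position and velocity as $x$. It solves Eq. (2) with the additional acceleration

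$$
c=\ddot\ell\,\Delta+\dot\ell\,(2\dot\Delta+\Gamma\Delta).
$$

For given initial states, $c$ is bounded. Girsanov's theorem and the data-processing inequality then give

$$
D(\Pi_z\|\Pi_{\bar z})\le\frac{\langle\|c\|^2\rangle}{2\sigma^2}. \tag{B2}
$$

To estimate $c$, set $V=\dot\Delta/\Gamma$, $Z=\Delta+V$ and $\mathcal N_\alpha=|Z|^2+\alpha|V|^2$. Completing the square and using $0\le\bar{\mathsf K}\le K$,

$$
\dot{\mathcal N}_\alpha=-\frac2\Gamma\big[\Delta+(1+\alpha)V\big]\cdot\bar{\mathsf K}\Delta-2\alpha\Gamma|V|^2\le\Big[\frac{(1+\alpha)^2K}{2\Gamma}-2\alpha\Gamma\Big]|V|^2 .
$$

Thus $\mathcal N_\alpha$ is nonincreasing both for $\alpha=1$ and for $\alpha=K/\Gamma^2$.

For each realized $\bar{\mathsf K}$, the function $c$ is linear in $(\delta x,\delta v)$. By the monotonicity of $\mathcal N_1$, the part due to $\delta x$ has norm at most $C'|\delta x|$. It remains to treat $\Delta(0)=0$ and $|\dot\Delta(0)|=1$.

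With $\alpha=1$,

$$
|\Delta|^2+|\Delta+2V|^2=2\mathcal N_1\le4/\Gamma^2 .
$$

Since $c=\ddot\ell\Delta+\Gamma\dot\ell(\Delta+2V)$, the Cauchy-Schwarz inequality and Eq. (B1) give $\|c\|^2\le4/L$.

With $\alpha=K/\Gamma^2$ and $\beta=\sqrt{1+\alpha}$, we have $|Z|\le\beta/\Gamma$. The equation $\dot\Delta=\Gamma(Z-\Delta)$ then gives $|\Delta|\le\beta/\Gamma$. In turn, $\ddot\Delta=-\Gamma\dot\Delta-\bar{\mathsf K}\Delta$ gives $|\dot\Delta|\le e^{-\Gamma r}+\alpha\beta$. Writing $c=\ddot\ell\Delta+\dot\ell(\Gamma Z+\dot\Delta)$ and using Eq. (B1),

$$
\|c\|\le\frac1{\sqrt L}\Big[\beta^3+\frac{1+\beta}{\sqrt{2\Gamma L}}\Big]\le\frac1{\sqrt L}\Big[\beta^3+\frac2{\sqrt{\Gamma L}}\Big].
$$

The two estimates together give $\|c\|^2\le C_a/L_a$. Equation (22) now follows from Eq. (B2).

## References

[1] J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. **11**, 131 (2015).

[2] T. Munakata and M. L. Rosinberg, Phys. Rev. Lett. **112**, 180601 (2014).

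[3] M. L. Rosinberg, T. Munakata, and G. Tarjus, Phys. Rev. E **91**, 042114 (2015); arXiv:1412.5138.

[4] M. L. Rosinberg, G. Tarjus, and T. Munakata, Phys. Rev. E **95**, 022123 (2017).

[5] K. H. Kim and H. Qian, Phys. Rev. Lett. **93**, 120602 (2004).

[6] M. Debiossac, D. Grass, J. J. Alonso, E. Lutz, and N. Kiesel, Nat. Commun. **11**, 1360 (2020).

[7] M. Debiossac, M. L. Rosinberg, E. Lutz, and N. Kiesel, *Non-Markovian feedback control and acausality: an experimental study*, arXiv:2201.13295.

[8] S. A. M. Loos and S. H. L. Klapp, *Heat flow due to time-delayed feedback*, arXiv:1806.04995.

[9] A. Dechant, J. Hüpfl, S. Kobayashi, S. Ito, and S. Rotter, *Precision and cost of feedback cooling*, arXiv:2508.12875.

[10] *Thermodynamic uncertainty relation for feedback cooling*, arXiv:2508.06174.

[11] K. J. Åström, *Introduction to Stochastic Control Theory* (Academic Press, New York, 1970).

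[12] D. L. Kleinman, IEEE Trans. Autom. Control **14**, 524 (1969).

[13] G. Velho, R. Bonalli, J. Auriol, and I. Boussaada, *Mean-covariance steering of a linear stochastic system with input delay and additive noise*, arXiv:2311.14121.

[14] *Fundamental limit on cooling underdamped particles*, arXiv:2612.38915.

[15] T. Cacoullos, Ann. Probab. **10**, 799 (1982).

[16] A. Dechant and S. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).

[17] F. Delarue and S. Menozzi, J. Funct. Anal. **259**, 1577 (2010).

[18] C. S. Hsu and S. J. Bhatt, J. Appl. Mech. **33**, 119 (1966).

[19] A. Guillin and F.-Y. Wang, J. Differ. Equ. **253**, 20 (2012).

[20] A. S. Dalalyan and L. Riou-Durand, Bernoulli **26**, 1956 (2020).

[21] J. M. Altschuler, S. Chewi, and M. S. Zhang, *Shifted Composition IV*, preprint (2025).
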